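\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cpol}{\mathcal{C}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\amin}{a_{\min}}
\newcommand{\hatL}{\hat{\mathcal{L}}}
\let\phi\varphi
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}

\title{Sharp relaxation times of self-repelling diffusions on Riemannian manifolds}
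\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove upper and lower bounds on the $L^2$-relaxation time of a self-repelling diffusion and its environment on a compact Riemannian manifold. They hold for every interaction potential with a finite spectral decomposition, and they agree, including the leading constant, when the diffusivity is large compared with an explicit threshold. For spectral truncations of the contact interaction, we determine the order of the best relaxation time over all diffusivities, on every manifold and uniformly in the number $n$ of modes. It is governed by the trace of the covariance of the environment. As a consequence, the square-root speed-up permitted for second-order lifts is attained in dimension one, and is missed by a factor of exact order $\sqrt{\log n}$ in dimension two and $n^{1/2-1/d}$ in dimension $d\geq3$. On the circle, we obtain the order of the relaxation time at all diffusivities for each fixed translation-invariant potential. These results improve the bounds of L\"orler \cite{L}.
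\end{abstract}

\section{Introduction}

Let $M$ be a compact, connected, oriented Riemannian manifold of dimension $d$ without boundary, with volume measure $\nu$. We ask how quickly the solution of
\begin{equation}\label{eq:SDE}
\diff X_t\ =\ -\nabla V_t(X_t)\diff t+\sigma\circ\diff B_t\,,\qquad V_t(x)=\int_0^tV(X_s,x)\diff s\,,
\end{equation}
and its environment $\nabla V_t$ approach equilibrium. Here $(B_t)$ is a Brownian motion on $M$ and $\sigma>0$. The interaction potential is a finite sum $V(x,y)=\sum_ka_ke_k(x)e_k(y)$, where $a_k>0$ and the $e_k$ are orthonormal eigenfunctions of $-\Delta$ with eigenvalues $\lambda_k>0$.

Equations of this type go back to the polymer models of \cite{NRW,DR}. On $\R^d$, the environment seen from the particle has a Gaussian invariant law. This was used to prove superdiffusive bounds for $d=1,2$ \cite{TTV,TV} and a diffusive limit for $d\geq3$ \cite{HTV}. On compact manifolds, Bena\"im and Gauthier \cite{BG} reduced \eqref{eq:SDE} to a degenerate finite-dimensional diffusion, and proved exponential convergence by the hypocoercivity method of Dolbeault, Mouhot and Schmeiser \cite{DMS}. L\"orler \cite{L} recognised this diffusion as a second-order lift, in the sense of \cite{EL1}, of an Ornstein-Uhlenbeck process. For the $L^2$-relaxation time, this gives
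\begin{equation}\label{eq:liftbound}
\trel(\sigma)\ \geq\ \frac12\Big(\nu(M)\max_k\frac1{a_k\lambda_k}\Big)^{1/2}.
\end{equation}
With the flow Poincar\'e inequality of \cite{EGHLM}, he also derived an upper bound. It matches \eqref{eq:liftbound} in some examples, but grows polynomially with the number $n$ of modes. For equal coefficients on the circle, for instance, it contains the term $n^6\sigma^{-2}$. A discrete analogue is studied in \cite{EL2}, and the general methods have since been simplified and extended in \cite{FLL,EL3}. To our knowledge, the bounds of \cite{L} are the best available for \eqref{eq:SDE}.

In this work, we prove bounds that match. Put $t_\sigma=\sigma^2\nu(M)/(2\min_ka_k)$. For every $M$, $V$ and $\sigma$, we show that
\begin{equation*}
\max(0.9\,t_\sigma,\ t_\sigma-9T)\ \leq\ \trel(\sigma)\ \leq\ t_\sigma+10T+8T^2/t_\sigma\,,
\end{equation*}
where $T$ is explicit and does not depend on $\sigma$. The upper bound implies that of \cite{L}, after a necessary correction of the latter, and removes its powers of $n$ from the term in $\sigma^{-2}$ in the periodic examples treated there. If $V$ consists of the first $n$ modes with comparable coefficients, then
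\begin{equation}\label{eq:intro}
\inf_{\sigma>0}\trel(\sigma)\ \asymp\ \Big(\nu(M)\sum_{k=1}^n\frac1{a_k\lambda_k}\Big)^{1/2}
\end{equation}
uniformly in $n$. Thus the maximum in \eqref{eq:liftbound} has to be replaced by a sum. The same holds for truncated Riesz potentials if $d\geq3$. Below the optimal diffusivity, we obtain the exact order on the circle for each fixed potential. We do not obtain it uniformly in $n$, and Example~\ref{ex:torus} describes the gap that remains.

The upper bound rests on a modified $L^2$-norm as in \cite{DMS}, without a shift in the corrector as in Fan, Li and Lu \cite{FLL}. We build the corrector from the overdamped limit $\sigma\to\infty$ instead of the collapse of the lift. Its error is estimated in $H^{-1}(M)$, using the splitting of the generator into creation and annihilation operators familiar from \cite{TTV,HTV}. The lower bound in \eqref{eq:intro} comes from the smoothed local time at a point, whose time derivative is much smaller in $L^1$ than in $L^2$.

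\medskip

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:relaxation} contains the bounds on the relaxation time, the comparison with \cite{L}, and the periodic case. The proofs of the upper bounds are given in Section~\ref{sec:convergence}.

\section{Self-repelling diffusions on Riemannian manifolds}\label{sec:setting}

The symbols $\nabla$, $\divg$ and $\Delta$ always refer to $M$. Let $(e_k)_{k\geq0}$ be a real orthonormal basis of $L^2(\nu)$ with $-\Delta e_k=\lambda_ke_k$ and $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. We write $\eta=\lambda_1$ and $\kappa=\nu/\nu(M)$. The following assumption is in force throughout.

\begin{assu}\label{assu:V}
There are a finite non-empty set $I\subset\{1,2,\dots\}$ and coefficients $a_k>0$ such that $V(x,y)=\sum_{k\in I}a_ke_k(x)e_k(y)$.
\end{assu}

This is the assumption of \cite{BG,L}, once the terms that do not affect the drift are discarded. We set $n=\max I$ and $\amin=\min_{k\in I}a_k$. Sums without a stated range run over $I$.

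\subsection{The finite-dimensional system}

It is convenient to use the normalised quantities
\begin{equation*}
\phi_k=\sqrt{\nu(M)}\,e_k\,,\qquad\psi_k=\frac{\nabla\phi_k}{\sqrt{\lambda_k}}\,,\qquad b_k=\frac{a_k}{\nu(M)}\,,\qquad b=\frac{\amin}{\nu(M)}\,,\qquad\gamma=\frac{\sigma^2}2\,.
\end{equation*}
Both the functions $(\phi_k)_{k\geq0}$ and the vector fields $(\psi_k)_{k\geq1}$ are orthonormal in $L^2(\kappa)$, and $\divg\psi_k=-\sqrt{\lambda_k}\phi_k$. In the variables $\xi_k(t)=\sqrt{a_k\lambda_k}\int_0^te_k(X_s)\diff s$, equation \eqref{eq:SDE} becomes
\begin{equation}\label{eq:system}
\diff\xi_k(t)=\sqrt{b_k\lambda_k}\,\phi_k(X_t)\diff t\,,\qquad\diff X_t=-\sum_k\sqrt{b_k}\,\xi_k(t)\psi_k(X_t)\diff t+\sigma\circ\diff B_t\,.
\end{equation}
We consider this system on $\R^I\times M$ with arbitrary initial conditions.

Let $\mu$ be the standard Gaussian measure on $\R^I$. By \cite[Propositions 1--3 and Theorem 5]{BG}, see also \cite[Section 2.1]{L}, the system has a unique global solution with invariant probability measure $\hat\mu=\mu\otimes\kappa$. Moreover, $C_{\mathrm c}^2(\R^I\times M)$ is a core for the generator $\hatL$ of its transition semigroup $(\hat P_t)_{t\geq0}$ on $L^2(\hat\mu)$. Write $\partial_k=\partial/\partial\xi_k$, and let $\partial_k^*=\xi_k-\partial_k$ be its adjoint in $L^2(\mu)$. On the core, $\hatL=A+\gamma\Delta$ with
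\begin{equation}\label{eq:A}
\begin{aligned}
Af\ &=\ \sum_k\sqrt{b_k}\,\big(\sqrt{\lambda_k}\,\phi_k\partial_kf-\xi_k\psi_k\cdot\nabla f\big)\\
&=\ -\sum_k\sqrt{b_k}\,\big(\divg(\psi_k\partial_kf)+\partial_k^*(\psi_k\cdot\nabla f)\big)\,.
\end{aligned}
\end{equation}
The second expression shows that $A$ is antisymmetric.

Unless indicated otherwise, $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\hat\mu)$. Let $\Cpol$ be the space of smooth functions which, together with all their derivatives, grow at most polynomially in $\xi$.

\begin{lemm}\label{lem:domain}
We have $\Cpol\subset\dom(\hatL)$ and $\hatL=A+\gamma\Delta$ on $\Cpol$. If $f\in\dom(\hatL)$ and $h\in\Cpol$, then $\nabla f$ is square-integrable and
\begin{align}
\langle h,\hatL f\rangle\ &=\ -\langle Ah,f\rangle-\gamma\langle\nabla h,\nabla f\rangle\,,\label{eq:weak}\\
\frac{\diff}{\diff t}\norm{\hat P_tf}^2\ &=\ -2\gamma\norm{\nabla\hat P_tf}^2\,.\label{eq:energy}
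\end{align}
\end{lemm}
\begin{proof}
The first claim follows by a smooth cut-off in $\xi$, since $\hatL$ is closed. For $f$ in the core, integration by parts gives \eqref{eq:weak} and $\langle f,\hatL f\rangle=-\gamma\norm{\nabla f}^2$. The latter identity shows that $\nabla$ is continuous in the graph norm. Hence both identities extend to $\dom(\hatL)$, and \eqref{eq:energy} follows.
\end{proof}

Let $\Pi f(\xi)=\int_Mf(\xi,x)\kappa(\diff x)$. We will use the $H^{-1}$-seminorm in the variable $x$,
\begin{equation*}
\norm{h}_{-1}^2\ =\ \sum_{p=1}^\infty\lambda_p^{-1}\norm{\Pi(h\phi_p)}^2\,.
\end{equation*}
For functions $f,h$ and vector fields $Y$, expansion in eigenfunctions gives
\begin{equation}\label{eq:basic}
\norm{f-\Pi f}\leq\eta^{-1/2}\norm{\nabla f}\,,\qquad|\langle h-\Pi h,f\rangle|\leq\norm h_{-1}\norm{\nabla f}\,,\qquad\norm{\divg Y}_{-1}\leq\norm Y\,.
\end{equation}

\subsection{Spectral estimates}

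The next lemma collects the geometric input, all of which is classical. Fix $\zeta\in C_{\mathrm c}^\infty(\R)$ with $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[1,\infty)$.

\begin{lemm}\label{lem:geometry}
The following hold with constants that depend only on $M$ and do not change when the metric is multiplied by a constant.
\begin{enumerate}[(i)]
\item $\lambda_k\asymp\eta k^{2/d}$ for $k\geq1$.
\item There is $S\geq1$ such that $\sum_{k=1}^m\phi_k^2\leq Sm$ and $\sum_{k=1}^m|\psi_k|^2\leq Sm$ on $M$ for all $m\geq1$.
\item $\norm[\big]{\sum_{k\geq0}\zeta(\lambda_k/\Lambda)\phi_k(y)\phi_k}_{L^1(\kappa)}\leq C$ for all $y\in M$ and $\Lambda\geq\eta$.
\end{enumerate}
\end{lemm}
\begin{proof}
The statements are invariant under scaling, so let $\eta=1$. Part (i) follows from Weyl's law \cite{Chavel}. Part (iii) says that the operators $\zeta(-\Delta/\Lambda)$, $\Lambda\geq1$, are uniformly bounded on $L^\infty(M)$, see \cite[Corollary 2.2]{BGT}.

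For (ii), let $p_t$ be the kernel of $e^{t\Delta}$ with respect to $\kappa$. It satisfies $p_t(x,x)\leq Ct^{-d/2}$ for $t\leq1$ \cite{Chavel}. With $t=1/\lambda_m$, we get $\sum_{k=1}^m\phi_k(x)^2\leq e\,p_t(x,x)\leq C'm$. If $\mathrm{Ric}\geq-\varrho$ with $\varrho\geq0$, then $|\nabla e^{t\Delta/2}f|\leq e^{\varrho t/2}e^{t\Delta/2}|\nabla f|$ \cite[Section 3.2]{BGL}. Applying this to $f=\sum_{k=1}^mz_k\lambda_k^{-1/2}\phi_k$ gives
\begin{equation*}
\Big|\sum_{k=1}^mz_ke^{-t\lambda_k/2}\psi_k(x)\Big|^2\ \leq\ e^{\varrho t}p_t(x,x)|z|^2\qquad\text{for all }z\in\R^m.
\end{equation*}
This bounds the operator norm of a matrix with $d$ rows. Passing to its Frobenius norm yields $\sum_{k=1}^m|\psi_k(x)|^2\leq d\,e^{1+\varrho}p_t(x,x)\leq C''m$.
\end{proof}

On a flat torus with the trigonometric basis, one can take $S=2$. We write
\begin{equation*}
G_m\ =\ \sum_{k=1}^m\frac1{\lambda_k}\,.
\end{equation*}
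By (i), $\eta G_m$ is of order $1$ if $d=1$, of order $\log(2m)$ if $d=2$, and of order $m^{1-2/d}$ if $d\geq3$.

\section{Relaxation times of self-repelling diffusions}\label{sec:relaxation}

Let $L_0^2$ denote the centred functions in $L^2$. The relaxation time of the particle together with its environment is
\begin{equation*}
\trel(\sigma)\ =\ \inf\big\{t\geq0:\norm{\hat P_tf}\leq e^{-1}\norm f\text{ for all }f\in L_0^2(\hat\mu)\big\}\,.
\end{equation*}
When the infimum is finite, it is attained, by strong continuity. We first give bounds for general potentials, then optimise them in $\sigma$, and finally specialise to the periodic case.

\subsection{Lower and upper bounds}

Recall that
\begin{equation*}
t_\sigma\ =\ \frac{\sigma^2\nu(M)}{2\amin}\ =\ \frac\gamma b\,.
\end{equation*}

\begin{lemm}\label{lem:test}
Let $h\in\Cpol$ be centred with $\norm h=1$, and let $\rho>0$. If $|\langle h,\hatL f\rangle|\leq\rho\norm{\nabla f}$ for all $f\in\dom(\hatL)$, then $\trel(\sigma)\geq0.9\,\gamma/\rho^2$.
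\end{lemm}
\begin{proof}
Suppose that $r=\norm{\hat P_th}\leq e^{-1}$. By the Cauchy-Schwarz inequality and \eqref{eq:energy},
\begin{equation*}
1-r\ \leq\ 1-\langle h,\hat P_th\rangle\ \leq\ \rho\int_0^t\norm{\nabla\hat P_uh}\diff u\ \leq\ \rho\Big(\frac{t(1-r^2)}{2\gamma}\Big)^{1/2}.
\end{equation*}
Hence $t\rho^2/\gamma\geq2(1-r)/(1+r)\geq2(e-1)/(e+1)>0.9$.
\end{proof}

\begin{theo}[Lower bounds on the relaxation time]\label{thm:lower}
Let $\sigma>0$.
\begin{enumerate}[(i)]
\item We have $\trel(\sigma)\geq0.9\,t_\sigma$.
\item For every non-zero $h=\sum_{k\in I}h_k\phi_k$,
\begin{equation*}
\trel(\sigma)\ \geq\ \frac{0.4}{\norm h_{L^1(\kappa)}}\Big(\nu(M)\sum_{k\in I}\frac{h_k^2}{a_k\lambda_k}\Big)^{1/2}.
\end{equation*}
\item Let $I=\{1,\dots,n\}$ and $m=\max(1,\#\{k\geq1:\lambda_k\leq\lambda_n/2\})$. Then
\begin{equation*}
\trel(\sigma)\ \geq\ c\,\Big(\nu(M)\sum_{k=1}^m\frac1{a_k\lambda_k}\Big)^{1/2},
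\end{equation*}
where $c>0$ depends only on $M$ and is invariant under scaling of the metric.
\end{enumerate}
\end{theo}
\begin{proof}
(i) By \eqref{eq:A} and \eqref{eq:weak},
\begin{equation}\label{eq:linear}
\langle\xi_k,\hatL f\rangle\ =\ -\sqrt{b_k}\,\langle\psi_k,\nabla f\rangle\,.
\end{equation}
Choose $k$ with $b_k=b$ and apply Lemma~\ref{lem:test} to $\xi_k$ with $\rho=\sqrt b$.

(ii) The function $F=\sum_kh_k(b_k\lambda_k)^{-1/2}\xi_k$ is a centred Gaussian under $\hat\mu$, and $\hatL F=h$. The semigroup contracts $L^1(\hat\mu)$. If $\norm{\hat P_tF}\leq e^{-1}\norm F$, it follows that
\begin{equation*}
t\norm h_{L^1(\kappa)}\ \geq\ \norm{F-\hat P_tF}_{L^1(\hat\mu)}\ \geq\ \norm F_{L^1(\hat\mu)}-\norm{\hat P_tF}\ \geq\ \big(\sqrt{2/\pi}-e^{-1}\big)\norm F\,.
\end{equation*}
The last constant exceeds $0.4$, and $\norm F^2=\sum_kh_k^2/(b_k\lambda_k)$.

(iii) For $y\in M$, let $h=\sum_{k\geq1}\zeta(\lambda_k/\lambda_n)\phi_k(y)\phi_k$. Only indices in $I$ contribute, and $\norm h_{L^1(\kappa)}\leq C+1$ by Lemma~\ref{lem:geometry}(iii). Thus (ii) yields
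\begin{equation*}
\trel(\sigma)^2\ \geq\ \Big(\frac{0.4}{C+1}\Big)^2\nu(M)\sum_{k=1}^n\frac{\zeta(\lambda_k/\lambda_n)^2\phi_k(y)^2}{a_k\lambda_k}\,.
\end{equation*}
If $\lambda_1\leq\lambda_n/2$, integrate this against $\kappa(\diff y)$. Otherwise $m=1$, and we apply (ii) to $h=\phi_1$.
\end{proof}

The argument for (ii) is an $L^1$-version of the proof of the lower bound for lifts in \cite{EL2}. With $\norm h_{L^2(\kappa)}$ in place of $\norm h_{L^1(\kappa)}$, it would only give the order of \eqref{eq:liftbound}.

For the upper bound, we introduce the constants
\begin{align*}
K_1\ &=\ \max_{|H|=1}\ \norm[\Big]{\sum_{j,k}H_{jk}\lambda_k^{-1/2}\phi_k\psi_j}^2,\\
K_2\ &=\ \max_{|z|=1}\ \sum_j\norm[\Big]{\sum_kz_k\,\psi_j\cdot\psi_k}_{-1}^2,\\
K_3\ &=\ \max_{|z|=1}\ \sum_j\norm[\Big]{\sum_k\sqrt{a_j/a_k}\,z_k\,\psi_j\cdot\psi_k}_{-1}^2,
\end{align*}
where $H\in\R^{I\times I}$ and $z\in\R^I$ carry the Euclidean norm. We set
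\begin{equation*}
K\ =\ \max(\eta^{-1},K_1,K_2,K_3)\qquad\text{and}\qquad T\ =\ \Big(\frac{\nu(M)K}{\amin}\Big)^{1/2}\ =\ \sqrt{K/b}\,,
\end{equation*}
so that $T^2/t_\sigma=2K\sigma^{-2}$.

\begin{theo}[Upper bound and leading constant]\label{thm:upper}
For all $\sigma>0$, $t\geq0$ and $f\in L_0^2(\hat\mu)$,
\begin{equation}\label{eq:decay}
\norm{\hat P_tf}\ \leq\ \exp\Big(-\frac{t-4T}{t_\sigma+6T+16K\sigma^{-2}}\Big)\norm f\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:twosided}
t_\sigma-9T\ \leq\ \trel(\sigma)\ \leq\ t_\sigma+10T+\frac{16K}{\sigma^2}\ \leq\ \frac{3\sigma^2\nu(M)}{\amin}+\frac{26K}{\sigma^2}\,.
\end{equation}
With $a_k^*=\max\{a_j:j\in I,\ j\geq k\}$, the constants satisfy
\begin{equation}\label{eq:Kbound}
\max(K_1,K_2)\ \leq\ 2SG_n\qquad\text{and}\qquad K\ \leq\ \frac{2S}{\amin}\sum_{k=1}^n\frac{a_k^*}{\lambda_k}\,.
\end{equation}
\end{theo}

The proof is given in Section~\ref{sec:convergence}. By \eqref{eq:twosided}, the ratio $\trel(\sigma)/t_\sigma$ tends to $1$ whenever $t_\sigma/T\to\infty$, even if $M$ and $V$ vary along with $\sigma$.

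\subsection{The optimal relaxation time}

We now consider potentials that contain all modes up to a cut-off.

\begin{assu}\label{assu:cutoff}
We have $I=\{1,\dots,n\}$ and $a\leq a_k\lambda_k^s\leq\Theta a$ for all $k\in I$, where $a>0$ and $\Theta\geq1$. Either $s=0$, or $d\geq3$ and $0<s<d/2$.
\end{assu}

For $\Theta=1$, these are the spectral truncations of the contact interaction ($s=0$) and of the Riesz potentials $(-\Delta)^{-s}$. Under Assumption~\ref{assu:cutoff}, all implicit constants may depend on $s$, on $\Theta$, and on $M$ up to scaling of the metric. They do not depend on $n$, $a$ or $\sigma$. Let
\begin{equation*}
T_*\ =\ \Big(\nu(M)\sum_{k=1}^n\frac1{a_k\lambda_k}\Big)^{1/2}\qquad\text{and}\qquad\sigma_*^2\ =\ \frac{\amin T_*}{\nu(M)}\,.
\end{equation*}
The sum is the trace of the stationary covariance of the environment in the coordinates $\xi_k/\sqrt{a_k\lambda_k}$, whereas \eqref{eq:liftbound} involves its largest eigenvalue.

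\begin{theo}[Optimal relaxation time]\label{thm:optimal}
Under Assumption~\ref{assu:cutoff}, for all $\sigma>0$,
\begin{equation*}
c\,\Big(\frac{\sigma^2}{\sigma_*^2}+1\Big)T_*\ \leq\ \trel(\sigma)\ \leq\ C\,\Big(\frac{\sigma^2}{\sigma_*^2}+\frac{\sigma_*^2}{\sigma^2}\Big)T_*\,.
\end{equation*}
In particular, $\inf_{\sigma>0}\trel(\sigma)\asymp\trel(\sigma_*)\asymp T_*$. For all $\sigma\geq\sigma_*$, we have $\trel(\sigma)\asymp t_\sigma$ and $|\trel(\sigma)-t_\sigma|\leq CT_*$.
\end{theo}
\begin{proof}
Note that $t_\sigma=T_*\sigma^2/(2\sigma_*^2)$. By Lemma~\ref{lem:geometry}(i), the index $m$ in Theorem~\ref{thm:lower}(iii) satisfies $m\geq cn$, and $1/(a_k\lambda_k)\asymp a^{-1}\eta^{s-1}k^{2(s-1)/d}$. The sums of these terms up to $m$ and up to $n$ are therefore comparable. Parts (i) and (iii) of Theorem~\ref{thm:lower} now give the lower bound.

Next, $T_*^2\asymp\nu(M)G_n/\amin$. This is clear for $s=0$, and for $d\geq3$ both sides are of order $\nu(M)n\lambda_n^{s-1}/a$. Lemma~\ref{lem:Kcutoff} below shows that $K\lesssim G_n$. Hence $T\lesssim T_*$ and $K\lesssim T_*\sigma_*^2$, and the remaining claims follow from \eqref{eq:twosided}.
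\end{proof}

For $s=0$, the ratio of $\inf_\sigma\trel(\sigma)$ to the bound \eqref{eq:liftbound} is thus of order
\begin{equation}\label{eq:ratio}
\sqrt{\eta G_n}\ \asymp\ \begin{cases}1&\text{if }d=1\,,\\\sqrt{\log(2n)}&\text{if }d=2\,,\\n^{1/2-1/d}&\text{if }d\geq3\,.\end{cases}
\end{equation}
In the language of \cite{EL1}, these diffusions can be tuned to be optimal lifts, with a constant independent of $n$, if and only if $d=1$.

\begin{rema}[Comparison with the previous upper bound]\label{rem:comparison}
Let $\chi$ and $\tilde\chi$ be the Euclidean norms of the arrays
\begin{equation*}
\chi_{ijkl}=\int_Me_ie_je_ke_l\diff\nu\qquad\text{and}\qquad\tilde\chi_{ijkl}=\frac1{\lambda_i\lambda_k}\int_M(\nabla e_i\cdot\nabla e_j)(\nabla e_k\cdot\nabla e_l)\diff\nu\,,
\end{equation*}
indexed by $I^4$, and put
\begin{equation*}
Q=\frac{\sum_ka_k\lambda_k}{\min_ka_k\lambda_k}\,,\qquad C_1^2=8\nu(M)(\chi+4\tilde\chi+2Q\tilde\chi)\,,\qquad C_2^2=\frac{4\nu(M)}{\amin}\,.
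\end{equation*}
In \cite[Theorem 7]{L} it is stated that $\trel(\sigma)\leq C(\sigma^2C_2^2+\sigma^{-2}(C_1^2+\eta^{-1}))$ with a universal constant $C$. Here $C_1^2$ should read $C_1^2/\eta$. Indeed, the Cauchy-Schwarz step in the proof produces $\norm{f-\Pi f}$, and passing to $\norm{\nabla f}$ costs a factor $\eta^{-1/2}$.

The statement is false without this correction. Take $M=(\R/2\pi L\Z)^2$ and $a_1=\dots=a_n=1$. Then $C_1$ does not depend on $L$, and $\eta=L^{-2}$. For $L\geq C_1$, the uncorrected bound would give $\inf_\sigma\trel(\sigma)\leq C'\sqrt{\nu(M)/\eta}$ with a universal $C'$. This contradicts \eqref{eq:ratio} for large $n$.

The corrected bound follows from \eqref{eq:twosided} for every $M$ and $V$, because $K\leq C_1^2/(8\eta)$ by Lemma~\ref{lem:comparison} below.
\end{rema}

\subsection{The periodic case}

Let $M=\T_L=\R/(2\pi L\Z)$ and
\begin{equation}\label{eq:W}
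V(x,y)\ =\ \frac1{\pi L}\sum_{k\in J}\alpha_k\cos\big(k(x-y)/L\big)\,,
\end{equation}
where $J\subset\{1,2,\dots\}$ is a finite non-empty set of frequencies and $\alpha_k>0$. Each $k\in J$ contributes a sine and a cosine with eigenvalue $k^2/L^2$ and coefficient $\alpha_k$. In particular, $\amin=\min_{k\in J}\alpha_k$. Writing $\pm J=J\cup(-J)$, we set
\begin{equation*}
\vartheta\ =\ \max_{k\in J}\sum_{j\in\pm J,\ j\neq k}\frac{\alpha_{|j|}}{\alpha_k(j-k)^2}\,.
\end{equation*}

\begin{theo}[All diffusivities on the circle]\label{thm:circle}
For the potential \eqref{eq:W} and all $\sigma,L>0$,
\begin{equation*}
0.9\max\bigg(\frac{\pi\sigma^2L}{\amin},\ \frac{2L^2}{\sigma^2}\,\frac{\sum_{k\in J}\alpha_k}{\sum_{k\in J}k^2\alpha_k}\bigg)\ \leq\ \trel(\sigma)\ \leq\ \frac{6\pi\sigma^2L}{\amin}+26\max(14,\vartheta)\frac{L^2}{\sigma^2}\,.
\end{equation*}
Hence $\trel(\sigma)\asymp\sigma^2L/\amin+L^2/\sigma^2$, with constants that depend only on $J$ and the ratios $\alpha_j/\alpha_k$.
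\end{theo}
\begin{proof}
We have $S=2$ and $G_n\leq\pi^2L^2/3$. By \eqref{eq:Kbound}, the constants $\eta^{-1}$, $K_1$ and $K_2$ are at most $14L^2$. To compute $K_3$, write
\begin{equation*}
Y\ =\ \sum_{k\in I}a_k^{-1/2}z_k\psi_k\ =\ \sum_{k\in\pm J}\hat Y_ke^{\mathrm ikx/L}\,,\qquad\text{so that}\quad|z|^2=\sum_{k\in\pm J}\alpha_{|k|}|\hat Y_k|^2.
\end{equation*}
By the parallelogram law, the sine and cosine of each frequency can be replaced by the two exponentials, which gives
\begin{equation*}
\sum_{j\in I}a_j\norm{\psi_jY}_{-1}^2\ =\ \sum_{j\in\pm J}\alpha_{|j|}\norm{e^{-\mathrm ijx/L}Y}_{-1}^2\ =\ L^2\sum_{j,k\in\pm J,\ j\neq k}\frac{\alpha_{|j|}|\hat Y_k|^2}{(j-k)^2}\,.
\end{equation*}
Thus $K_3=\vartheta L^2$, and the upper bound follows from \eqref{eq:twosided}.

The first lower bound is Theorem~\ref{thm:lower}(i). For the second, let $v=\sum_{k\in I}\sqrt{b_k}\,\xi_k\psi_k$, and denote derivatives in $x$ by a prime. Since $\sum_{k\in I}b_k\phi_k(x)^2=V(x,x)$ is constant, \eqref{eq:A} gives
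\begin{equation*}
Av\ =\ \frac12\Big(\sum_{k\in I}b_k\phi_k^2\Big)'-vv'\ =\ -vv'\qquad\text{and}\qquad A\big(|\xi|^2/2\big)\ =\ -v'.
\end{equation*}
Therefore the centred function $h=ve^{-|\xi|^2/2}\in\Cpol$ satisfies $Ah=0$, and $|\langle h,\hatL f\rangle|\leq\gamma\norm{h'}\norm{f'}$ by \eqref{eq:weak}. The integral of $\xi_k^2e^{-|\xi|^2}$ against $\mu$ does not depend on $k$, so
\begin{equation*}
\frac{\norm{h'}^2}{\norm h^2}\ =\ \frac{\sum_{k\in I}b_k\lambda_k}{\sum_{k\in I}b_k}\ =\ \frac{\sum_{k\in J}k^2\alpha_k}{L^2\sum_{k\in J}\alpha_k}\,.
\end{equation*}
It remains to apply Lemma~\ref{lem:test} to $h/\norm h$ with $\rho=\gamma\norm{h'}/\norm h$.
\end{proof}

For $J=\{1\}$, an equivalent form of the first integral $h$ appears in the analysis of the noiseless dynamics in \cite{BG}.

\begin{exam}[A single frequency]
Let $J=\{k\}$ and $\alpha_k=a$. The optimised bounds in \cite[Example 9]{L} differ by a factor $k$. In fact,
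\begin{equation*}
\inf_{\sigma>0}\trel(\sigma)\ \asymp\ \sqrt{L^3/a}
\end{equation*}
with universal constants. The upper bound follows from Theorem~\ref{thm:circle}, as $\vartheta\leq1/4$. For the lower bound, note that $b=a/(2\pi L)$. If $\gamma\geq L\sqrt b$, then $\trel(\sigma)\geq0.9L/\sqrt b$ by Theorem~\ref{thm:lower}(i). Otherwise, $f=\sqrt2\cos(x/L)$ satisfies $\norm{\hatL f}\leq\gamma/L^2+\sqrt{2b}/L\leq3\sqrt b/L$. Since $\norm{\hat P_tf-f}\leq t\norm{\hatL f}$, we get $\trel(\sigma)\geq(1-e^{-1})L/(3\sqrt b)$.
\end{exam}

\begin{exam}[Many frequencies]
Let $J=\{1,\dots,N\}$ and $\alpha_k=k^{-r}$ with $0\leq r\leq2$. Then
\begin{equation*}
\frac{\alpha_{|j|}}{\alpha_k(j-k)^2}\ \leq\ \frac{\max(1,k^2/j^2)}{(j-k)^2}\ \leq\ \frac2{j^2}+\frac2{(j-k)^2}\,,
\end{equation*}
so that $\vartheta\leq4\pi^2/3<14$. With a universal constant $C$, we obtain
\begin{equation*}
\trel(\sigma)\ \leq\ C\big(\sigma^2LN^r+\sigma^{-2}L^2\big)\,,
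\end{equation*}
and the first term is sharp. The bounds stated in \cite[Example 10]{L} contain the additional terms $\sigma^{-2}N^6$ for $r=0$ and $\sigma^{-2}N^4$ for $r=2$. For $r=0$, our bound is uniform as the potential approaches the contact interaction, and $\inf_\sigma\trel(\sigma)\asymp L^{3/2}$ for all $N$ and $L$.
\end{exam}

\begin{exam}[Large tori]\label{ex:torus}
Let $M=\T_L^d$ with $L\geq2$, and let $V$ contain all modes with $0<\lambda_k\leq1$, each with coefficient $1$. This keeps the scale of the interaction fixed as $L\to\infty$, and $n\asymp L^d$. Theorem~\ref{thm:optimal} gives the following orders.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
&$\sigma_*^2$&$\inf_\sigma\trel(\sigma)$&$\trel(\sigma)$ for fixed $\sigma>0$\\\hline
$d=1$&$L^{1/2}$&$L^{3/2}$&between $L^{3/2}$ and $L^2$\\
$d=2$&$\sqrt{\log L}$&$L^2\sqrt{\log L}$&between $L^2\sqrt{\log L}$ and $L^2\log L$\\
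$d\geq3$&$1$&$L^d$&$L^d$
\end{tabular}
\end{center}
The order in $L$ is thus determined for every fixed diffusivity if $d\geq3$. For $d\leq2$, the quantity $\sigma_*^2$ has the order of the effective diffusivity at scale $L$ that is conjectured for the polymer on $\R^d$ \cite{TTV,TV}. This suggests that the lower bounds in the last column are sharp. We have not been able to prove this.
\end{exam}

\section{Convergence to equilibrium}\label{sec:convergence}

We construct a corrector, use it to prove \eqref{eq:decay} and \eqref{eq:twosided}, and then estimate $K$.

\subsection{The corrector}

Consider the Ornstein-Uhlenbeck operator $D=\sum_kb_k\partial_k^*\partial_k$ on $L^2(\mu)$. The Hermite polynomial with multi-index $(m_k)_{k\in I}$ is an eigenfunction with eigenvalue $\sum_kb_km_k$. Hence $D\geq b$ on $L_0^2(\mu)$, and $D$ is a bijection of the space of centred polynomials. For a centred polynomial $g$, we define
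\begin{equation*}
\B g\ =\ \sum_k\sqrt{b_k/\lambda_k}\,\phi_k\,\partial_kw\,,\qquad\text{where }w=D^{-1}g\,.
\end{equation*}
Then $\Pi\B g=0$ and $\nabla\B g=\sum_k\sqrt{b_k}\,\psi_k\partial_kw$. By orthonormality and \eqref{eq:basic},
\begin{equation}\label{eq:B}
\norm{\nabla\B g}=\norm{D^{-1/2}g}\leq b^{-1/2}\norm g\qquad\text{and}\qquad\norm{\B g}\leq\eta^{-1/2}\norm{D^{-1/2}g}\leq T\norm g\,.
\end{equation}
In particular, $\B$ extends to a bounded operator from $L_0^2(\mu)$ to the kernel of $\Pi$, and the second estimate holds on all of $L_0^2(\mu)$.

\begin{lemm}\label{lem:remainder}
For every centred polynomial $g$, we have $A\B g=-g-Rg$, where $\Pi Rg=0$ and $\norm{Rg}_{-1}\leq2\sqrt K\norm g$.
\end{lemm}
\begin{proof}
Put $z_k=b_k\partial_kw$ and $H_{jk}=\sqrt{b_jb_k}\,\partial_j\partial_kw$. The relation $\partial_j\partial_k^*-\partial_k^*\partial_j=\delta_{jk}$ gives Bochner's identity
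\begin{equation}\label{eq:Bochner}
\norm g^2\ =\ \norm{Dw}^2\ =\ \norm z^2+\norm H^2.
\end{equation}
By the second line of \eqref{eq:A},
\begin{equation*}
-A\B g\ =\ \divg\Big(\sum_{j,k}H_{jk}\lambda_k^{-1/2}\phi_k\psi_j\Big)+\sum_j\partial_j^*F_j\,,\qquad F_j=\sum_k\sqrt{b_j/b_k}\,z_k\,\psi_j\cdot\psi_k\,.
\end{equation*}
Since $\Pi F_j=z_j$, the average of the right-hand side over $M$ is $\sum_j\partial_j^*z_j=g$. Thus $Rg=-A\B g-g$ satisfies $\Pi Rg=0$ and $\norm{Rg}_{-1}=\norm{A\B g}_{-1}$. By \eqref{eq:basic}, the seminorm of the divergence term is at most $\sqrt{K_1}\norm H$.

For the other term, the commutation relation gives
\begin{equation*}
\norm[\Big]{\sum_j\partial_j^*F_j}_{-1}^2\ =\ \sum_j\norm{F_j}_{-1}^2+\sum_{i,j}\langle\partial_iF_j,\partial_jF_i\rangle_{-1}\,.
\end{equation*}
The first sum is at most $K_3\norm z^2$. In the second, $\partial_iF_j=\sqrt{b_j/b_i}\,E_{ij}$ with $E_{ij}=\sum_kH_{ik}\psi_j\cdot\psi_k$. The factors $\sqrt{b_j/b_i}$ and $\sqrt{b_i/b_j}$ cancel, so this sum equals
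\begin{equation*}
\sum_{i,j}\langle E_{ij},E_{ji}\rangle_{-1}\ \leq\ \sum_{i,j}\norm{E_{ij}}_{-1}^2\ \leq\ K_2\norm H^2,
\end{equation*}
where the definition of $K_2$ is applied to each row of $H$. By \eqref{eq:Bochner}, we conclude that
\begin{equation*}
\norm{Rg}_{-1}\ \leq\ \sqrt{K_1}\norm H+\big(K_3\norm z^2+K_2\norm H^2\big)^{1/2}\ \leq\ 2\sqrt K\norm g\,.\qedhere
\end{equation*}
\end{proof}

Together with \eqref{eq:weak} and \eqref{eq:basic}, the lemma shows that
\begin{equation}\label{eq:key}
\big|\langle\B g,\hatL f\rangle-\langle g,f\rangle+\gamma\langle\nabla\B g,\nabla f\rangle\big|\ \leq\ 2\sqrt K\norm g\norm{\nabla f}
\end{equation}
for all centred polynomials $g$ and all $f\in\dom(\hatL)$.

\begin{lemm}\label{lem:commutator}
Let $\tau=t_\sigma+4T+8K/\gamma$. For every centred $f\in\dom(\hatL)$,
\begin{equation*}
\langle\B\Pi f,\hatL f\rangle+\langle\B\Pi\hatL f,f\rangle\ \geq\ \frac12\norm f^2-\frac{\gamma\tau}2\norm{\nabla f}^2.
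\end{equation*}
\end{lemm}
\begin{proof}
Let $\rho=2\sqrt K+\gamma/\sqrt b$, so that $\gamma\tau=\rho^2+4K$. By \eqref{eq:key} and \eqref{eq:B},
\begin{equation*}
\langle\B g,\hatL f\rangle\ \geq\ \langle g,f\rangle-\rho\norm g\norm{\nabla f}
\end{equation*}
for centred polynomials $g$, and by continuity for all $g\in L_0^2(\mu)$. We take $g=\Pi f$. Since $\norm{\Pi f}^2\geq\norm f^2-K\norm{\nabla f}^2$ by \eqref{eq:basic}, Young's inequality yields
\begin{equation}\label{eq:first}
\langle\B\Pi f,\hatL f\rangle\ \geq\ \frac12\norm f^2-\Big(\frac{\rho^2}2+K\Big)\norm{\nabla f}^2.
\end{equation}

Next, \eqref{eq:weak} and \eqref{eq:A} show that every polynomial $w$ in $\xi$ satisfies
\begin{equation*}
\langle w,\Pi\hatL f\rangle\ =\ -\Big\langle\sum_k\sqrt{b_k}\,\psi_k\partial_kw,\nabla f\Big\rangle\ \leq\ \norm{D^{1/2}w}\norm{\nabla f}\,.
\end{equation*}
The function $\Pi\hatL f$ is centred, so $\norm{D^{-1/2}\Pi\hatL f}\leq\norm{\nabla f}$ by duality. Using \eqref{eq:B} and \eqref{eq:basic}, we obtain
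\begin{equation*}
|\langle\B\Pi\hatL f,f\rangle|\ =\ |\langle\B\Pi\hatL f,f-\Pi f\rangle|\ \leq\ \eta^{-1}\norm{\nabla f}^2\ \leq\ K\norm{\nabla f}^2.
\end{equation*}
Combining this with \eqref{eq:first} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, bounds \eqref{eq:decay} and \eqref{eq:twosided}]
By density, it suffices to prove \eqref{eq:decay} for centred $f\in\dom(\hatL)$. Let $f_t=\hat P_tf$ and
\begin{equation*}
\mathcal H(t)\ =\ \tau\norm{f_t}^2-4\langle\B\Pi f_t,f_t\rangle\,.
\end{equation*}
By \eqref{eq:B}, we have $|\langle\B\Pi f_t,f_t\rangle|\leq T\norm{\Pi f_t}\norm{f_t-\Pi f_t}\leq\frac T2\norm{f_t}^2$. Hence
\begin{equation*}
(\tau-2T)\norm{f_t}^2\ \leq\ \mathcal H(t)\ \leq\ (\tau+2T)\norm{f_t}^2,
\end{equation*}
where $\tau=t_\sigma+4T+8T^2/t_\sigma\geq6T$. By \eqref{eq:energy} and Lemma~\ref{lem:commutator},
\begin{equation*}
\mathcal H'(t)\ \leq\ -2\norm{f_t}^2\ \leq\ -\frac{2\mathcal H(t)}{\tau+2T}\,.
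\end{equation*}
Gr\"onwall's lemma gives
\begin{equation*}
\norm{f_t}\ \leq\ \Big(\frac{\tau+2T}{\tau-2T}\Big)^{1/2}e^{-t/(\tau+2T)}\norm f\,.
\end{equation*}
The logarithm of the prefactor is at most $2T/(\tau-2T)\leq4T/(\tau+2T)$. This proves \eqref{eq:decay}, and with it the second inequality in \eqref{eq:twosided}. The third follows from $2T\leq t_\sigma+2K\sigma^{-2}$.

For the first inequality in \eqref{eq:twosided}, choose $k$ with $b_k=b$, and let $g=\xi_k$, $g_t=\hat P_tg$ and $\delta=T/t_\sigma$. The function
\begin{equation*}
q(t)\ =\ \langle g-t_\sigma^{-1}\B g,\,g_t\rangle
\end{equation*}
satisfies $q(0)=1$ and $|q(t)-\langle g,g_t\rangle|\leq\delta$. Since $\nabla\B g=b^{-1/2}\psi_k$, identity \eqref{eq:linear} reads $t_\sigma\langle g,\hatL f\rangle=-\gamma\langle\nabla\B g,\nabla f\rangle$. Thus \eqref{eq:key} yields
\begin{equation*}
t_\sigma q'(t)\ \geq\ -\langle g,g_t\rangle-2\sqrt K\norm{\nabla g_t}\ \geq\ -q(t)-\delta-2\sqrt K\norm{\nabla g_t}\,.
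\end{equation*}
By \eqref{eq:energy}, we have $\int_0^\infty\norm{\nabla g_u}^2\diff u\leq1/(2\gamma)$. Integrating the differential inequality and applying the Cauchy-Schwarz inequality, we find
\begin{equation*}
q(t)\ \geq\ e^{-t/t_\sigma}-\delta-\frac{2\sqrt K}{t_\sigma}\Big(\frac{t_\sigma}2\cdot\frac1{2\gamma}\Big)^{1/2}\ =\ e^{-t/t_\sigma}-2\delta\,.
\end{equation*}
Consequently $\norm{g_t}\geq e^{-t/t_\sigma}-3\delta$. At $t=\trel(\sigma)$, this gives $e^{-t/t_\sigma}\leq e^{-1}+3\delta\leq e^{-1+3e\delta}$. Hence $\trel(\sigma)\geq t_\sigma-3eT\geq t_\sigma-9T$.
\end{proof}

\subsection{Estimates for products of eigenfunctions}

It remains to bound $K$. We use the following form of summation by parts. If $\sum_{k=1}^mu_k\leq\sum_{k=1}^mv_k$ for all $m\leq N$, then $\sum_{k=1}^N\omega_ku_k\leq\sum_{k=1}^N\omega_kv_k$ for all weights $\omega_1\geq\dots\geq\omega_N\geq0$. For example, Lemma~\ref{lem:geometry}(ii) implies
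\begin{equation}\label{eq:green}
\sum_{k=1}^m\frac{\phi_k(x)^2}{\lambda_k}\ \leq\ SG_m\qquad\text{for all }x\in M\text{ and }m\geq1\,.
\end{equation}

\begin{lemm}\label{lem:product}
For $m\geq1$ and $Y=\sum_{k\in I}y_k\psi_k$ with $y\in\R^I$,
\begin{align}
\sum_{j=1}^m\norm{\psi_j\cdot Y}_{-1}^2\ &\leq\ 2SG_m\norm Y^2,\label{eq:product}\\
\sum_{j=1}^m\norm{\psi_j\cdot Y}_{-1}^2\ &\leq\ 12SG_m\sum_{k\in I}\min(1,\lambda_m/\lambda_k)\,y_k^2\,.\label{eq:product2}
\end{align}
\end{lemm}
\begin{proof}
The left-hand side equals $\sum_{j=1}^m\sum_{p\geq1}\lambda_p^{-1}\langle\psi_j\cdot Y,\phi_p\rangle^2$. For $p\leq m$ we apply Bessel's inequality in $j$, and for $p>m$ we apply it in $p$. This gives the bound
\begin{equation*}
\sum_{p=1}^m\frac{\norm{\phi_pY}^2}{\lambda_p}+\frac1{\lambda_m}\sum_{j=1}^m\norm{\psi_j\cdot Y}^2\ \leq\ \Big(SG_m+\frac{Sm}{\lambda_m}\Big)\norm Y^2,
\end{equation*}
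by \eqref{eq:green} and Lemma~\ref{lem:geometry}(ii). Since $m/\lambda_m\leq G_m$, we obtain \eqref{eq:product}. The same argument shows that $\sum_{j=1}^m\norm{\phi_jh}_{-1}^2\leq2SG_m\norm h^2$ for functions $h$ on $M$.

Now split $Y=Y'+\nabla h$, where $Y'=\sum_{k\leq m}y_k\psi_k$ and $h=\sum_{k>m}y_k\lambda_k^{-1/2}\phi_k$. From $\psi_j\cdot\nabla h=\divg(h\psi_j)+\sqrt{\lambda_j}\phi_jh$ and \eqref{eq:basic}, we get
\begin{equation*}
\sum_{j=1}^m\norm{\psi_j\cdot\nabla h}_{-1}^2\ \leq\ 2Sm\norm h^2+4S\lambda_mG_m\norm h^2\ \leq\ 6SG_m\sum_{k>m}\frac{\lambda_m}{\lambda_k}y_k^2\,.
\end{equation*}
Together with \eqref{eq:product} for $Y'$, this proves \eqref{eq:product2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, bound \eqref{eq:Kbound}]
By the Cauchy-Schwarz inequality in $k$ and \eqref{eq:green},
\begin{equation*}
\Big|\sum_{j,k}H_{jk}\lambda_k^{-1/2}\phi_k\psi_j\Big|^2\ \leq\ SG_n\sum_k\Big|\sum_jH_{jk}\psi_j\Big|^2
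\end{equation*}
pointwise on $M$. Integration gives $K_1\leq SG_n$. Inequality \eqref{eq:product} with $m=n$ gives $K_2\leq2SG_n$. For $K_3$, let $Y=\sum_ka_k^{-1/2}z_k\psi_k$ with $|z|=1$, so that $\norm Y^2\leq1/\amin$. Summing \eqref{eq:product} by parts against the non-increasing weights $a_j^*$ yields
\begin{equation*}
\sum_{j\in I}a_j\norm{\psi_j\cdot Y}_{-1}^2\ \leq\ \sum_{j=1}^na_j^*\norm{\psi_j\cdot Y}_{-1}^2\ \leq\ \frac{2S}{\amin}\sum_{j=1}^n\frac{a_j^*}{\lambda_j}\,.
\end{equation*}
The right-hand side is at least $2SG_n\geq\eta^{-1}$, so it bounds $K$.
\end{proof}

\begin{lemm}\label{lem:Kcutoff}
Under Assumption~\ref{assu:cutoff}, we have $K\lesssim G_n$.
\end{lemm}
\begin{proof}
If $s=0$, then $K\leq2S\Theta G_n$ by \eqref{eq:Kbound}. Let $d\geq3$ and $0<s<d/2$. Only $K_3$ has to be estimated. By scaling, we may assume $a=\eta=1$, so that $G_m\asymp\lambda_m^{d/2-1}$.

Group the indices $j$ into blocks $m/2<j\leq m$, where $m$ runs through the numbers $1,2,4,\dots$ smaller than $2n$. On each block, $a_j\lesssim\lambda_m^{-s}$. We apply \eqref{eq:product2} with $y_k^2=z_k^2/a_k\leq\lambda_k^sz_k^2$, and use $\min(1,\lambda_m/\lambda_k)\leq(\lambda_m/\lambda_k)^r$ for $r=\min(s,1)$. This gives
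\begin{equation*}
K_3\ \lesssim\ \lambda_n^{s-r}\sum_{m=2^i<2n}\lambda_m^{d/2-1-s+r}\,.
\end{equation*}
The exponent in the sum equals $\min(d/2-1,\,d/2-s)>0$. By Lemma~\ref{lem:geometry}(i), the sum is comparable to its last term. Hence $K_3\lesssim\lambda_n^{d/2-1}\asymp G_n$.
\end{proof}

Finally, we prove the inequality used in Remark~\ref{rem:comparison}, in the notation introduced there.

\begin{lemm}\label{lem:comparison}
Under Assumption~\ref{assu:V}, we have $K\leq C_1^2/(8\eta)$.
\end{lemm}
\begin{proof}
Let $\Gamma_{ijkl}=\langle\psi_i\cdot\psi_j,\psi_k\cdot\psi_l\rangle$. Then
\begin{equation*}
\nu(M)\tilde\chi_{ijkl}\ =\ \Big(\frac{\lambda_j\lambda_l}{\lambda_i\lambda_k}\Big)^{1/2}\Gamma_{ijkl}\,.
\end{equation*}
Exchanging $i$ with $j$ and $k$ with $l$ inverts the prefactor and leaves $\Gamma_{ijkl}$ unchanged. Since $u+u^{-1}\geq2$ for $u>0$, the Euclidean norm of $\Gamma$ satisfies $|\Gamma|\leq\nu(M)\tilde\chi$. Using $\norm\cdot_{-1}^2\leq\eta^{-1}\norm\cdot^2$, the Cauchy-Schwarz inequality and $Q\geq|I|$, we find
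\begin{align*}
\eta K_2\ &\leq\ \max_{|z|=1}\sum_{j,k,l}z_kz_l\Gamma_{jkjl}\ \leq\ |I|^{1/2}|\Gamma|\ \leq\ \nu(M)Q\tilde\chi\,,\\
\eta K_3\ &\leq\ \nu(M)\max_{|z|=1}\sum_ja_j\lambda_j\sum_{k,l}\frac{z_kz_l\,\tilde\chi_{jkjl}}{\sqrt{a_k\lambda_ka_l\lambda_l}}\ \leq\ \nu(M)Q\tilde\chi\,.
\end{align*}

Next, $\eta K_1$ is at most the Frobenius norm of the Gram matrix of the vector fields $\phi_k\psi_j$. Define operators on $L^2(\kappa)$ by
\begin{equation*}
U=\sum_{k,l}(\phi_k\phi_l)\otimes(\phi_k\phi_l)\qquad\text{and}\qquad W=\sum_{i,j}(\psi_i\cdot\psi_j)\otimes(\psi_i\cdot\psi_j)\,.
\end{equation*}
Their Hilbert-Schmidt norms are $\nu(M)\chi$ and $|\Gamma|$, so
\begin{equation*}
(\eta K_1)^2\ \leq\ \sum_{i,j,k,l}\langle\phi_k\phi_l,\psi_i\cdot\psi_j\rangle^2\ =\ \tr(UW)\ \leq\ \nu(M)^2\chi\tilde\chi\,.
\end{equation*}
Lastly, $1\leq\int\phi_k^4\diff\kappa\leq\nu(M)\chi$ for $k\in I$. Thus each of $1$, $\eta K_1$, $\eta K_2$ and $\eta K_3$ is at most $C_1^2/8$.
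\end{proof}

\end{document}
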